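\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}

\begin{document}

\title{Good Polynomials of Every Degree over Fields of Polynomial Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial of degree $k$ over $\Fq$ is good with $m$ fibers if it is
constant on each of $m$ disjoint sets of size $k$. Such polynomials
underlie the Tamo--Barg locally recoverable codes, and their fibers are
the ideal solutions of the Prouhet--Tarry--Escott problem with $m$ sets.
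For general $k$, the published existence results need $q>k!$.
We show that $q\geq(10^4mk)^{4m}$ suffices in characteristic larger than
$k$. The $m$ values can be prescribed, and we count the polynomials
asymptotically. For this count, the exponent $4m$ is optimal up to a
factor of $4$.

{\bf Index Terms:} Good polynomials, Locally recoverable codes,
Prouhet--Tarry--Escott problem, Craig lattices, \'Etale cohomology.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Fq$ be a finite field of characteristic $p$, and let
$F\in\Fq[x]$ have degree $k$. The fiber of $F$ over $c\in\Fq$ is
\emph{totally split} if $F-c$ has $k$ distinct roots in $\Fq$.
Polynomials with several totally split fibers are called \emph{good}.
From a polynomial with $m$ such fibers, Tamo and Barg~\cite{TB} obtained
optimal locally recoverable codes of length $mk$ and locality $k-1$.
Their construction raises the problem of deciding over which fields such
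a polynomial exists.

The problem also has a classical form. If $p>k$, then by Newton's
identities, disjoint $k$-element sets $S_1,\ldots,S_m\subseteq\Fq$ are
fibers of one polynomial of degree $k$ exactly when
\begin{equation}
    \sum_{x\in S_1}x^j=\cdots=\sum_{x\in S_m}x^j
    \qquad(1\leq j\leq k-1).
    \label{eq:pte}
\end{equation}
This is the ideal Prouhet--Tarry--Escott problem with $m$ sets.
Its solutions modulo primes, for $m=2$, guide the search for integer
solutions~\cite{CMSV}. The version with many sets arises in recent work
of Bhunia et al.~\cite{BCGLM} on polynomials with many zeros.

Explicit examples are known for special degrees.
Tamo and Barg~\cite{TB} used additive and multiplicative subgroups of
$\Fq$. Dickson polynomials were used by Liu, Mesnager, and
Tang~\cite{LMT} and by Coppersmith, Mossinghoff, Scheinerman, and
VanderKam~\cite{CMSV}. When $p>k$, power maps and Dickson polynomials
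cover the degrees with $q\equiv\pm1\pmod k$.

For arbitrary $k$, a pigeonhole argument
\cite[Proposition~3.4]{TB} gives a polynomial with at least
\[
    \left\lceil \binom qk\Big/q^{k-1}\right\rceil
\]
totally split fibers. This number exceeds $1$ only if $q>k!$.
Micheli~\cite{Mic} brought the Chebotarev density theorem to the problem.
His method was developed by Chen and Mesnager~\cite{CM} and by Dukes,
Ferraguti, and Micheli~\cite{DFM}, who treated all degrees up to five.
For a polynomial with monodromy group $S_k$, it yields about $q/k!$
fibers. The factorization types of several shifts of a random polynomial
are also known to be independent when the degree is fixed and
$q\to\infty$; see Pollack~\cite{Pol} and Bary-Soroker~\cite{BS}.

The case $m=2$ governs the shortest vectors of Craig's lattices
\cite[Ch.~8, Sec.~6]{CS} and of the Reed--Solomon lattices of Bennett
and Peikert~\cite{BP}. Their squared minimum distance is at least $2k$,
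with equality exactly when \eqref{eq:pte} is solvable in $\Fp$.
Wan~\cite[Question~3.3]{Wan} asked for the minimum distance, and Ducas,
Nowakowski, and Robertson~\cite{DNR} studied the kissing number.

A naive count suggests that $m$ totally split fibers should exist long
before $q$ reaches $k!$. The question addressed here is whether, for each
$m$, a field of size polynomial in $k$ is enough.

We prove that it is, provided that $p>k$. A polynomial of degree $k$ with
$m$ totally split fibers exists whenever
\begin{equation}
    q\geq(10^4mk)^{4m}.
    \label{eq:threshold}
\end{equation}
No congruence condition on $q$ is imposed, and the $m$ values may be
chosen in advance. Thus, for fields of size between a fixed power of $k$
and $k!$, the guaranteed number of fibers rises from one to a constant
multiple of $\log q/\log k$.

We count points on the variety of ordered roots, as Hast and
Matei~\cite{HM} and Sawin~\cite{Saw} did for polynomials in short
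intervals. Their arguments show that cohomology vanishes in a range of
degrees determined by a singular locus. Our variety has cohomology
already in degree one, so we bound it instead. We show that its $b$-th
cohomology group is spanned by classes which involve at most $2b$ roots
of each fiber. This is a form of the representation stability of Church,
Ellenberg, and Farb~\cite{CEF}. Combined with a theorem of Wan and
Zhang~\cite{WZ}, it bounds the $b$-th Betti number by $(5000mk)^{2mb}$.

Section~\ref{sec:prelim} introduces the varieties and the tools.
Section~\ref{sec:main} deduces the main result from an auxiliary theorem
on cohomology, which is established in Section~\ref{sec:aux}.

\section{Preliminaries}
\label{sec:prelim}

Fix integers $k,m\geq2$, and assume that $p>k$.
Put $\kappa=\overline{\mathbb F}_q$, and fix distinct nonzero elements
$\lambda_1,\ldots,\lambda_m\in\Fq$.
We write $\kappa[z]_{<n}$ for the space of polynomials of degree less
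than $n$.

\subsection{\'Etale Cohomology}

A variety means a separated scheme of finite type over $\kappa$.
Cohomology has coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, where
$\ell\neq p$, and we put $B_c(Q)=\sum_i\dim H^i_c(Q)$.
We use the following results.

\begin{enumerate}
\item[(C1)] If $Y$ is a local complete intersection of pure dimension
$d$, then $\Lambda[d]$ is perverse on $Y$ \cite[Sec.~III.6]{KW}.
For a locally closed immersion $\iota:S\to Y$, the functor $\iota^!$ is
left exact for the perverse $t$-structure~\cite{BBD}. Hence
$\mathcal H^j(\iota^!\Lambda)=0$ for $j<d-\dim S$.

\item[(C2)] The functor $\iota^!$ commutes with smooth base change.
The cohomology of a curve with support in a smooth point is concentrated
in degree $2$.

\item[(C3)] Let $X$ be smooth of pure dimension $d$ and defined over
$\Fq$. Then $H^{2d-b}_c(X)$ is dual to $H^b(X)$. By Deligne's
theorem~\cite{Del}, its contribution to the trace formula for
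$|X(\Fq)|$ has absolute value at most $q^{d-b/2}\dim H^b(X)$.

\item[(C4)] Let $f$ be a Laurent polynomial in $n$ variables whose
exponents lie in an $n$-dimensional lattice polytope $P$ containing $0$.
Let $\mathcal L_\psi(f)$ be its Artin--Schreier sheaf. Wan and
Zhang~\cite[Sec.~1.3]{WZ} proved that
\[
    \sum_i\dim H^i_c(\Gm^n,\mathcal L_\psi(f))
    \leq2^n\,n!\operatorname{Vol}(P).
\]
\end{enumerate}

In \cite{WZ}, statement (C4) is given for the Newton polytope $\Delta$ of
$f$ at infinity, assumed to be $n$-dimensional. If $\Delta$ has smaller
dimension, one splits off a torus on which $f$ does not depend and uses
the K\"unneth formula. The normalized volume of $\Delta$ in its own span
is at most $n!\operatorname{Vol}(P)$, because $P$ contains an
$n$-dimensional iterated lattice pyramid over $\Delta$.

\subsection{Varieties of Ordered Roots}

Let $1\leq n\leq k$ and $\delta\in\{0,1\}$, with $n\geq2$ if $\delta=1$.
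Let $N\geq1$ be prime to $p$. A \emph{label} is a pair $(i,j)$ with
$1\leq i\leq m$ and $1\leq j\leq n$, and it lies in \emph{row} $i$.
For $A\in\kappa[z]_{<n}$, put
\[
    f_i=A+\lambda_iz^n\qquad(1\leq i\leq m).
\]
Let $Y(n,\delta,N)$ be the variety of tuples $(A,u,(z_{ij}))$ such that
\begin{equation}
    u^N=A(0),\qquad
    f_i=\lambda_i\prod_{j=1}^n(z-z_{ij})\quad(1\leq i\leq m).
    \label{eq:Y}
\end{equation}
When $\delta=1$, we regard $z_{11}$ and $z_{12}$ as one variable.
Let $X(n,\delta,N)$ be the open subset $u\neq0$.
Only $n=k$ and $N=1$ occur in the point count. The other values are
needed for an induction, and $\delta=1$ serves to discard repeated roots.

\begin{lemma}
\label{lem:geometry}
Put $Y=Y(n,\delta,N)$ and $X=X(n,\delta,N)$.
\begin{enumerate}
\item $Y$ is a complete intersection of pure dimension $n-\delta$.
\item $H^0(Y)=\Lambda$, and $H^b(Y)=0$ for $b>0$.
\item $X$ is smooth.
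\end{enumerate}
\end{lemma}

\begin{proof}
The system \eqref{eq:Y} has $mn+1$ equations in $n+1+mn-\delta$
variables, so every component has dimension at least $n-\delta$.
The projection $Y\to\kappa[z]_{<n}$ is finite. If $\delta=1$, it misses
$A=1$, since $1+\lambda_1z^n$ is separable. This gives (1).

Give $z_{ij}$ weight $N$, give $u$ weight $n$, and give the coefficient
of $z^j$ in $A$ weight $N(n-j)$. The equations are homogeneous and the
weights are positive. Scaling therefore defines a homotopy
$\Aff^1\times Y\to Y$ between the identity and a constant map, and (2)
follows.

For (3), we check that the equations have independent differentials at a
point of $X$. The variable $u$ occurs only in the first equation, with
nonzero derivative, so that equation may be ignored.
Write $f_i=\lambda_i\prod_y(z-y)^{\mu_y}$ with distinct roots $y$, and
put $h_i=\prod_y(z-y)^{\mu_y-1}$. The derivatives of the $i$-th
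polynomial equation with respect to the roots in row $i$ are nonzero
multiples of the $f_i/(z-y)$. They span the multiples of $h_i$ in
$\kappa[z]_{<n}$. Varying $A$ as well, we see that it is enough to prove
the surjectivity of
\[
    \kappa[z]_{<n}\longrightarrow\bigoplus_{i=1}^m\kappa[z]/(h_i).
\]
The $f_i$ are pairwise coprime, because
$f_i-f_{i'}=(\lambda_i-\lambda_{i'})z^n$ and $A(0)\neq0$.
Each $h_i$ divides $nf_i-zf_i'=nA-zA'$, which has degree less than $n$
and nonzero constant term. Hence $\sum_i\deg h_i<n$, and the Chinese
remainder theorem applies.
\end{proof}

\subsection{The Width of a Representation}

Let $\Gamma=\Gamma(n,\delta)$ be the group of permutations of the labels
which preserve each row and, if $\delta=1$, fix $(1,1)$ and $(1,2)$.
It acts on $Y(n,\delta,N)$ and on $X(n,\delta,N)$.
For a set $I$ of labels, let $\Gamma_I$ be its pointwise stabilizer.

A finite-dimensional representation $V$ of $\Gamma$ over $\Lambda$ has
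\emph{width at most $r$} if it is spanned by the subspaces
$V^{\Gamma_I}$, where $I$ has at most $r$ labels in each row.
This is a version of the notion of weight in~\cite{CEF}.
By semisimplicity, the property passes to subrepresentations, quotients,
and extensions. Every representation has width at most $n-1$.

\section{Main Result}
\label{sec:main}

Let $\mathbf c=(c_1,\ldots,c_m)$ consist of distinct nonzero elements of
$\Fq$. Let $G(\mathbf c)$ be the number of polynomials $F\in\Fq[x]$ of
degree $k$ with $F(0)=0$ whose fibers over $c_1,\ldots,c_m$ are all
totally split. Put
\[
    M=5000mk,\qquad \theta=\frac{M^{2m}}{\sqrt q}.
\]

\begin{theorem}
\label{thm:main}
Let $k,m\geq2$ and $p>k$. If $\theta\leq1/2$, then for every $\mathbf c$,
\begin{equation}
    \left|\frac{(k!)^m}{q^k}\,G(\mathbf c)-1\right|\leq3\theta.
    \label{eq:main}
\end{equation}
In particular, if $q\geq(10^4mk)^{4m}$, then $G(\mathbf c)>0$, and
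\eqref{eq:pte} has a solution in $m$ disjoint $k$-element subsets of
$\Fq$.
\end{theorem}

Adding a constant to $F$ shows that any $m$ distinct values can be
prescribed once the normalization $F(0)=0$ is dropped.

\subsection{The Auxiliary Width Theorem}

The geometric input is a bound on the width which depends on neither $n$
nor $m$.

\begin{theorem}
\label{thm:width}
For all $n,\delta,N$ as in Section~\ref{sec:prelim} and all $b\geq0$, the
representation $H^b(X(n,\delta,N))$ of $\Gamma(n,\delta)$ has width at
most $2b+2\delta$.
\end{theorem}

We assume this theorem until Section~\ref{sec:aux}.

\subsection{Bounding the Betti Numbers}

Put $X_\delta=X(k,\delta,1)$. Let $I$ be a set of $R$ labels, containing
$(1,1)$ and $(1,2)$ if $\delta=1$. Put
$g_i=\prod_{(i,j)\in I}(z-z_{ij})$, and define
\[
    Q_I=\bigl\{(A,(z_a)_{a\in I}):
       A(0)\neq0,\ \ g_i\mid f_i\text{ for all }i\bigr\},
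\]
again with $z_{11}=z_{12}$ if $\delta=1$. The forgetful map
$X_\delta\to Q_I$ is finite and surjective, and its geometric fibers are
the orbits of $\Gamma_I$. Therefore
\begin{equation}
    H^i_c(X_\delta)^{\Gamma_I}=H^i_c(Q_I).
    \label{eq:invariants}
\end{equation}
The next estimate depends only on the number of marked roots.

\begin{lemma}
\label{lem:Q}
If $R\geq1$, then $B_c(Q_I)\leq(1728R)^R$.
\end{lemma}

\begin{proof}
\textit{Case 1: $R<k$.}
On $Q_I$, the marked roots are nonzero, and roots in different rows are
distinct. These conditions define the complement $U$ of at most $R^2$
hyperplanes in $\Aff^{R-\delta}$. Over $U$, the monic polynomials
$z,g_1,\ldots,g_m$ are pairwise comaximal and have total degree
$R+1\leq k$. The residues of $A$ modulo these polynomials, together with
its quotient by their product, thus form coordinates on
$\kappa[z]_{<k}$. The conditions $g_i\mid f_i$ fix the residues modulo
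the $g_i$, so
\[
    Q_I\simeq U\times\Gm\times\Aff^{k-1-R}.
\]
The complement of $h$ hyperplanes in $\Aff^d$ has
$B_c\leq\sum_{i\leq d}\binom hi$. This follows by removing the
hyperplanes one at a time and using the excision sequence. Hence
\[
    B_c(Q_I)\leq2\sum_{i\leq R}\binom{R^2}{i}\leq2(\mathrm eR)^R,
\]
where $\mathrm e=2.718\ldots$.

\smallskip
\noindent
\textit{Case 2: $R\geq k$.}
The variety $Q_I$ is defined in
$E=\Gm\times\Aff^{k-1}\times\Aff^{R-\delta}$ by $R$ polynomials
$\varphi_1,\ldots,\varphi_R$, namely the coefficients of the remainders
of the $f_i$ modulo the $g_i$. They have degree at most $1$ in the
coefficients of $A$, and total degree at most $k$ in the roots.
Put $f=\sum_jy_j\varphi_j$ on $E\times\Aff^R$. Integrating along $\Aff^R$
gives
\[
    \dim H^i_c(Q_I)
    =\dim H^{i+2R}_c(E\times\Aff^R,\mathcal L_\psi(f)).
\]
There are at most $k+2R\leq3R$ coordinates. According to which of them
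vanish, $E\times\Aff^R$ splits into at most $2^{3R}$ tori.
On each torus, the exponents of $f$ lie in a product of three standard
simplices, one for each group of variables, where the simplex of the
roots is dilated by $k$. The normalized volume of this product is a
trinomial coefficient times a power of $k$, and is at most $3^{3R}k^R$.
By (C4) and excision,
\[
    B_c(Q_I)\leq2^{3R}\,2^{3R}\,3^{3R}k^R\leq(1728R)^R.
    \qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:betti}
The variety $X_0$ is connected, and for every $b\geq0$,
\[
    \dim H^b(X_0)\leq M^{2mb},\qquad
    \dim H^b(X_1)\leq M^{2mb+2m+2}.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:width}, the group $\Gamma$ acts trivially on
$H^0(X_0)$. Since $Q_\varnothing=\Gm\times\Aff^{k-1}$, duality and
\eqref{eq:invariants} give $\dim H^0(X_0)=1$.

In the other cases, put $V=H^b(X_\delta)$ and $r=2b+2\delta>0$.
Call the labels $(1,1)$ and $(1,2)$ special if $\delta=1$.
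Form $I$ from the special labels and $r$ other labels of each row, taking
the whole row if fewer are available. Then
$1\leq R=|I|\leq mr+2\delta$.

The stabilizer of a set with at most $r$ labels in each row contains
$\Gamma_{\gamma I}$ for some $\gamma\in\Gamma$. By
Theorem~\ref{thm:width}, the space $V$ is therefore spanned by the
translates $V^{\Gamma_{\gamma I}}$ of $V^{\Gamma_I}$.
There are at most $\binom{mk}{R}$ sets $\gamma I$.
Duality, \eqref{eq:invariants}, and Lemma~\ref{lem:Q} now give
\[
    \dim V\leq\binom{mk}{R}B_c(Q_I)
    \leq\left(\frac{\mathrm emk}{R}\right)^R(1728R)^R
    \leq M^R.
    \qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda_i=-c_i$. The substitution $A(z)=z^kF(1/z)$ matches the
polynomials $F$ of degree $k$ with $F(0)=0$ and the polynomials $A$ of
degree less than $k$ with $A(0)\neq0$. The roots of $f_i$ are the
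inverses of the roots of $F-c_i$. Thus $(k!)^mG(\mathbf c)$ counts the
points of $X_0(\Fq)$ with distinct coordinates in each row.

As $X_0$ is smooth and geometrically connected, (C3) and
Proposition~\ref{prop:betti} yield
\[
    \bigl||X_0(\Fq)|-q^k\bigr|
    \leq q^k\sum_{b\geq1}\theta^b\leq2\theta q^k.
\]
After a reordering of the rows and labels, each of the $m\binom k2$ loci
$z_{ij}=z_{ij'}$ is a variety of the form $X_1$. The same two results
bound its number of rational points by
\[
    q^{k-1}M^{2m+2}\sum_{b\geq0}\theta^b\leq2M^{2m+2}q^{k-1}.
\]
Since $mk^2\leq M^2$ and $m\geq2$, these loci together contain at most
$M^{2m+4}q^{k-1}\leq\theta^2q^k$ rational points.
This proves \eqref{eq:main}. Under \eqref{eq:threshold} we have
$\theta\leq2^{-2m}<1/3$, so $G(\mathbf c)>0$.
\end{proof}

\begin{remark}
\label{rem:sharp}
If the left-hand side of \eqref{eq:main} is less than $1$, then
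$1\leq G(\mathbf c)<2q^k/(k!)^m$, which forces
$q>\frac12(k/\mathrm e)^m$. Hence no such estimate holds for
$q=k^{m-\epsilon}$ with $k$ large. The exponent $4m$ is therefore within
a factor of $4$ of the best possible for the asymptotic formula.
Mere existence can hold over much smaller fields when $k$ is special, for
example when $k$ divides $q-1$.
\end{remark}

\subsection{An Application to Lattices}

The Reed--Solomon lattice $\mathcal L_{p,k}$ consists of the vectors
$v\in\mathbb Z^{\Fp}$ with $\sum_xv_xx^j=0$ in $\Fp$ for $0\leq j<k$.
Craig's lattice $A_{p-1}^{(k)}$ is its sublattice on which
$\sum_xv_x=0$ in $\mathbb Z$.

\begin{corollary}
\label{cor:lattice}
Let $k\geq2$, and let $p\geq(2\cdot10^4k)^8$ be prime. Both lattices have
squared minimum distance $2k$, and their kissing number is
\[
    \left(1+O\!\left(\frac{k^4}{\sqrt p}\right)\right)
    \frac{p^{k+1}}{(k!)^2},
\]
with an absolute implied constant.
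\end{corollary}

\begin{proof}
Let $v\in\mathcal L_{p,k}$ be nonzero with $\|v\|^2\leq2k$.
Then $\sum_x|v_x|\leq2k<p$, so $\sum_xv_x=0$. The positive and negative
parts of $v$ are disjoint multisets $S_1,S_2$ of the same size, at most
$k$, which satisfy \eqref{eq:pte}. By Newton's identities, this size is
exactly $k$. Hence the nonzero entries of $v$ are $\pm1$, and the
polynomials $P_i=\prod_{y\in S_i}(x-y)$ differ by a constant.
Conversely, every such pair of disjoint sets gives a vector of squared
norm $2k$ in both lattices.

If $0\notin S_1\cup S_2$, put $F=1-P_1/P_1(0)$ and $c=P_2(0)/P_1(0)$.
This matches the pairs avoiding $0$ with the polynomials counted by
$G(1,c)$ for $c\neq0,1$. By translation invariance, the proportion of
pairs avoiding $0$ is $(p-2k)/p$. The number of vectors is therefore
\[
    \frac{p}{p-2k}\sum_{c\neq0,1}G(1,c),
\]
and Theorem~\ref{thm:main} with $m=2$ applies to each term.
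\end{proof}

\section{Proof of Theorem~\ref{thm:width}}
\label{sec:aux}

Write $Y=Y(n,\delta,N)$, $X=X(n,\delta,N)$, and
$\Gamma=\Gamma(n,\delta)$. Since $Y$ is acyclic, the higher cohomology of
$X$ comes from the boundary $\partial=Y\setminus X$. We show that the
strata of $\partial$ are again varieties of ordered roots, and that $Y$
has a fixed local model along each of them. The theorem then follows by
induction on $n$.

\subsection{The Boundary Strata}

On $\partial$ we have $A(0)=0$. The only point with $A=0$ is the origin.
At any other point, $A=z^eA_0$ with $1\leq e<n$ and $A_0(0)\neq0$, so
\[
    f_i=z^e(A_0+\lambda_iz^{n-e}).
\]
The set $J$ of labels $a$ with $z_a=0$ thus has exactly $e$ elements in
each row. Let $J_i$ be its part in row $i$, and let
$\iota_J:S_J\to Y$ be the reduced locus of points with a given set $J$.

If $\delta=1$, then $J$ contains both or neither of $(1,1)$ and $(1,2)$.
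Put $\delta'=1$ if $\delta=1$ and it contains neither, and put
$\delta'=0$ otherwise. Keeping $A_0$ and the nonzero roots gives
compatible isomorphisms
\begin{equation}
    S_J\simeq X(n-e,\delta',1),\qquad
    \Gamma_J\simeq\Gamma(n-e,\delta').
    \label{eq:stratum}
\end{equation}
In particular, $S_J$ has codimension $e-\delta+\delta'$ in $Y$.
The variety
\[
    X'=X\bigl(n-e,\delta',N(n-e)\bigr)
\]
is a finite \'etale cover of $S_J$, since $p\nmid N(n-e)$.

\subsection{A Local Model along a Stratum}

Introduce variables $w_a$ for $a\in J$, with $w_{11}=w_{12}$ if
$\delta-\delta'=1$. In this subsection we put
\[
    g_i(w)=\prod_{a\in J_i}(w-w_a),\qquad g=g_1\cdots g_m.
\]
Let $T$ be the variety of tuples $(B,t,(w_a)_{a\in J})$, where $B(w)$ is
monic of degree $e$, such that
\begin{equation}
    t^N=B(0),\qquad g_i\mid B+\lambda_iw^n\quad(1\leq i\leq m).
    \label{eq:T}
\end{equation}
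Let $o\in T$ be the point with $B=w^e$, $t=0$, and all $w_a=0$.
A change of coordinate $z=wv(w)$ absorbs the factor $A_0$ and relates $Y$
to $T$, as follows.

\begin{proposition}
\label{prop:model}
There are a variety $W$ with an action of $\Gamma_J$, a smooth
equivariant morphism $\alpha:W\to Y$, and a smooth invariant morphism
$\beta:W\to T$ with the following properties.
\begin{enumerate}
\item The fiber $W_0=\beta^{-1}(o)$ has the same points as
$\alpha^{-1}(S_J)$.
\item There is an equivariant isomorphism $W_0\simeq X'\times\Aff^e$,
under which $\alpha$ becomes the composite $X'\times\Aff^e\to X'\to S_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: Construction.}
Adjoin to $T$ the variables $A\in\kappa[z]_{<n}$ and $(z_a)_{a\notin J}$,
with $z_{11}=z_{12}$ if $\delta'=1$, and also
\[
    v(w)=s^N+v_1w+\cdots+v_{me}w^{me},\qquad s\in\Gm.
\]
Put $\phi(w)=wv(w)$ and $u=s^nt$. For $a\in J$, put $z_a=\phi(w_a)$, and
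let $G_i(z)=\prod_{a\in J_i}(z-z_a)$.

Since $g_i$ divides $G_i(\phi(w))$, the substitution $z\mapsto\phi(w)$
induces maps
\begin{equation}
    \mathcal O[z]/(G_i)\longrightarrow\mathcal O[w]/(g_i)
    \label{eq:substitution}
\end{equation}
of free algebras of rank $e$ over the structure sheaf.
They are isomorphisms wherever all $w_a$ vanish.
We restrict to the open set on which they are isomorphisms and all
$v(w_a)$ are invertible. In this set, define $W$ by
\begin{align}
    A(\phi(w))&\equiv v(w)^nB(w)\pmod{wg(w)},
       \label{eq:W1}\\
    \operatorname{quo}(f_i,G_i)
       &=\lambda_i\prod_{(i,j)\notin J}(z-z_{ij})
       \qquad(1\leq i\leq m),
       \label{eq:W2}
\end{align}
where $\operatorname{quo}$ is the quotient in Euclidean division.

Congruence \eqref{eq:W1} gives $A(0)=s^{nN}B(0)$ and
$f_i(\phi)\equiv v^n(B+\lambda_iw^n)\pmod{g_i}$.
Here $v$ is invertible modulo $g_i$. By \eqref{eq:substitution}, the
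congruence therefore implies the equivalences
\begin{equation}
    u^N=A(0)\iff t^N=B(0),\qquad
    G_i\mid f_i\iff g_i\mid B+\lambda_iw^n.
    \label{eq:equivalences}
\end{equation}
Together with \eqref{eq:T} and \eqref{eq:W2}, they show that
$(A,u,(z_a))$ satisfies \eqref{eq:Y}. This defines $\alpha$.
The map $\beta$ is the projection, and $\Gamma_J$ permutes the $z_a$ with
$a\notin J$.

\smallskip
\noindent
\textit{Step 2: The fiber over $o$.}
Over $o$, congruence \eqref{eq:W1} reads
$A(\phi)\equiv v^nw^e\pmod{w^{me+1}}$. Over any base ring, it holds
exactly when $A=z^eA_0$ and
\begin{equation}
    A_0(wv(w))\equiv v(w)^{n-e}\pmod{w^{(m-1)e+1}}.
    \label{eq:fiber}
\end{equation}
The constant term of \eqref{eq:fiber} is $A_0(0)=s^{N(n-e)}$.
For $1\leq j\leq(m-1)e$, the coefficient of $w^j$ has the form
\[
    (n-e)\,v(0)^{n-e-1}v_j
    =\text{a polynomial in }A_0,s,v_1,\ldots,v_{j-1}.
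\]
It determines $v_j$, because $p\nmid n-e$.
The last $e$ coefficients of $v$ remain free.
Equation \eqref{eq:W2} becomes the factorization of
$A_0+\lambda_iz^{n-e}$. Hence $W_0\simeq X'\times\Aff^e$ as schemes, with
$s$ in the role of $u$. This proves (2) and the inclusion
$\alpha(W_0)\subseteq S_J$.

Conversely, suppose that a point of $W$ maps to $S_J$. Then
$w_av(w_a)=0$, and so $w_a=0$, for all $a\in J$. Now \eqref{eq:T} forces
$B=w^e$ and $t=0$, which proves (1).

\smallskip
\noindent
\textit{Step 3: Smoothness of $\beta$ along $W_0$.}
We adjoined $n+m(n-e)-\delta'+(me+1)$ variables to $T$ and imposed
$(me+1)+m(n-e)$ equations. The difference is $n-\delta'$.
By Step 2 and Lemma~\ref{lem:geometry}, the fiber $W_0$ is smooth of this
dimension. The Jacobian criterion shows that $\beta$ is smooth at every
point of $W_0$.

\smallskip
\noindent
\textit{Step 4: Smoothness of $\alpha$ along $W_0$.}
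By \eqref{eq:equivalences}, the variety $W$ has a second description.
Adjoin to $Y$ the variables $(w_a)_{a\in J}$, $B$, and $v$, including
$s$, with the same open conditions, and put $t=u/s^n$.
Then $W$ is defined by \eqref{eq:W1} and the equations $\phi(w_a)=z_a$
for $a\in J$. We check that their differentials relative to $Y$ are
independent at a point of $W_0$.

The equations $\phi(w_a)=z_a$ have differentials $v(0)\,dw_a$.
With the $w_a$ held at zero, the differential of \eqref{eq:W1} is
\[
    (\dot v,\dot B)\longmapsto
    \bigl(wA'(\phi)-nv^{n-1}w^e\bigr)\dot v-v^n\dot B
    \quad\in\kappa[w]/(w^{me+1}).
\]
Here $\dot B$ is any polynomial of degree less than $e$. Since
$p\nmid N$, the polynomial $\dot v$ is arbitrary of degree at most $me$.
From $A=z^eA_0$ and $A_0(0)=v(0)^{n-e}$ we get
\[
    wA'(\phi)-nv^{n-1}w^e=(e-n)\,v(0)^{n-1}w^e+O(w^{e+1}).
\]
The leading coefficient is nonzero, so $\dot v$ produces the whole ideal
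$(w^e)$. The term $v^n\dot B$ produces every class modulo $w^e$.
The differential is thus surjective.

Finally, replace $W$ by the $\Gamma_J$-stable open subset on which both
$\alpha$ and $\beta$ are smooth.
\end{proof}

This description controls the cohomology supported on $S_J$.
Write $\mathcal H^j_J=\mathcal H^j(\iota_J^!\Lambda)$.

\begin{corollary}
\label{cor:local}
For all $a$ and $j$, there is a $\Gamma_J$-equivariant injection
\begin{equation}
    H^a(S_J,\mathcal H^j_J)\hookrightarrow
    H^a(X')\otimes H^j_{\{o\}}(T),
    \label{eq:injection}
\end{equation}
where $\Gamma_J$ acts trivially on the second factor.
If $\mathcal H^j_J\neq0$, then
\begin{equation}
    e\leq2(j-1+\delta-\delta').
    \label{eq:cost}
\end{equation}
\end{corollary}

\begin{proof}
Apply (C2) to $\alpha$ and to $\beta$. The pullback of $\mathcal H^j_J$
to $W_0$ is then the constant sheaf with stalk $H^j_{\{o\}}(T)$.
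This identification is canonical, hence equivariant.
Pullback along the finite \'etale cover $X'\to S_J$ is injective on
cohomology, by the trace map. Pullback along $X'\times\Aff^e\to X'$ is
bijective. This gives \eqref{eq:injection}.

Suppose that $\mathcal H^j_J\neq0$. By (C1), we have
$j\geq e-\delta+\delta'$. The right-hand side of \eqref{eq:cost} is
therefore at least $2(e-1)$, which suffices for $e\geq2$.
If $e=1$, then $\delta'=\delta$, and $T$ is given by $B=w+t^N$ and
\[
    w_a+t^N+\lambda_iw_a^n=0\qquad(a\in J_i,\ 1\leq i\leq m).
\]
Since $n\geq2$, this is a smooth curve near $o$, with parameter $t$.
By (C2) we must have $j=2$, and \eqref{eq:cost} holds again.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We use induction on $n$, for all $\delta$, $N$, and $b$ together.
If $n-1\leq b+\delta$, there is nothing to prove, since every
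representation has width at most $n-1$. This includes $n=1$.
Assume from now on that $b+1<n-\delta$.

Consider the $\Gamma$-equivariant exact sequence
\[
    H^b(Y)\longrightarrow H^b(X)\longrightarrow H^{b+1}_\partial(Y).
\]
The first term has width $0$ by Lemma~\ref{lem:geometry}.
To treat the last term, filter $\partial$ by the closed $\Gamma$-stable
subsets on which $z^e$ divides $A$, for $1\leq e\leq n$.
The smallest subset is the origin, and it contributes nothing in degree
$b+1$, by (C1). Each successive difference is a disjoint union of open
and closed strata $S_J$. Thus $H^{b+1}_\partial(Y)$ is an iterated
extension of subquotients of the representations
\[
    V_e=\bigoplus_JH^{b+1}(S_J,\iota_J^!\Lambda)\qquad(1\leq e<n),
\]
where $J$ runs over the strata with $e$ labels in each row.

Fix $J$. By the hypercohomology spectral sequence, the corresponding
summand is, as a representation of $\Gamma_J$, an iterated extension of
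subquotients of the groups $H^a(S_J,\mathcal H^j_J)$ with $a+j=b+1$.
By \eqref{eq:injection} and the induction hypothesis for $X'$, such a
group has width at most $2a+2\delta'$. If it is nonzero, then
\eqref{eq:cost} gives
\[
    2a+2\delta'=2b+2\delta-2(j-1+\delta-\delta')\leq2b+2\delta-e.
\]
The summand is therefore spanned by vectors fixed by groups
$\Gamma_{J\cup I}$, where $I$ has at most $2b+2\delta-e$ labels in each
row. The set $J\cup I$ has at most $2b+2\delta$ labels in each row.
Hence every $V_e$ has width at most $2b+2\delta$, and so does $H^b(X)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

In characteristic $p>k$, polynomials of degree $k$ with $m$ prescribed
totally split fibers exist as soon as $q\geq(10^4mk)^{4m}$, and their
number agrees with the random prediction. For each fixed $m$, this
replaces a factorial condition on the field size by a polynomial one.
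The case $m=2$ gives the minimum distance and the asymptotic kissing
number of Craig's lattices for $k=o(p^{1/8})$.

Two questions are not answered here. The first is the true exponent in
the asymptotic formula, which lies between $m$ and $4m$.
The second concerns characteristic $p\leq k$, where the local model of
Proposition~\ref{prop:model} is unavailable along the strata with
$p\mid n-e$.

\end{document}
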